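\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{fac}[theo]{Fact}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\newtheorem{nota}[theo]{Notation}
\newtheorem*{conv}{Convention}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\im}{im}
\newcommand{\sep}{\mathrm{sep}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\frakP}{\mathfrak{P}}
\newcommand{\tI}{\mathrm{I}}
\newcommand{\tII}{\mathrm{II}}

\title[A parity argument for algebraic Brauer classes]{On a parity argument for the algebraic Brauer classes on open quartic del Pezzo surfaces}
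\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the classification, due to J.~Jahnel and D.~Schindler, of the algebraic Brauer classes on open del Pezzo surfaces of degree four. The original proof for the $4$-torsion classes runs a computer through 197 conjugacy classes of groups. We replace this by a count of the coordinates of one vector modulo~$4$. The same count also determines the $2$-torsion.
\end{abstract}

\maketitle

\section{Introduction}

This note is concerned with the algebraic Brauer group of an {\em open del Pezzo surface of degree four}, that is, of a surface $U$ obtained by removing a geometrically irreducible hyperplane section from a quartic del Pezzo surface $X \subset \mathbf{P}^4_k$. The geometric Picard group of $U$ is the weight lattice $\frakP$ of the root system $D_5$, and the Galois group acts on it through a subgroup $G$ of the Weyl group $W = W(D_5)$. Modulo constants, the algebraic Brauer classes embed into $H^1(G,\frakP)$, and over a number field they exhaust it. The problem is therefore to describe $H^1(G,\frakP)$ for all $G \subseteq W$.

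The abstract groups that occur were found by machine, by J.~Jahnel and D.~Schindler~\cite{JS1} and by M.~Bright and J.~Lyczak~\cite{BL}. They are $(\bbZ/2\bbZ)^e$ with $e \leq 4$ and $\bbZ/4\bbZ \oplus (\bbZ/2\bbZ)^e$ with $e \leq 2$. The main result of~\cite{JS2} is a classification of the classes themselves. All of them are killed by~$4$. The $2$-torsion has a presentation in terms of the orbits of $G$ on five letters, with generators of two types. The classes of order four fall into two types, too, which come from subgroups of $W$ of orders $24$ and~$64$.

In \cite{JS2}, the exponent and the $2$-torsion are treated by hand, by means of the inflation-restriction sequence, Shapiro's lemma, and a comparison of $\frakP$ with a sublattice. Two assertions rest on a {\tt magma} calculation for each of the 197 conjugacy classes of subgroups of~$W$. These are that there is no third type of $4$-torsion, and that there is never more than one summand $\bbZ/4\bbZ$ \cite[Theorem~3.30]{JS2}. We know of no earlier proof of them that avoids the enumeration.

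\subsubsection*{The parity argument}\leavevmode

\noindent
We prove the whole classification by hand, in Theorems~\ref{exp4}, \ref{two}, and~\ref{four}. The idea is to classify vectors instead of subgroups. Every class is given by some $y \in \bbZ^5$ such that
$$gy \equiv y \quad\text{or}\quad gy \equiv y + (2,2,2,2,2) \pmod 4$$
for each $g \in G$. If the second alternative occurs at all, then $y$ has as many coordinates $\equiv 0$ as coordinates $\equiv 2$. So the number of its odd coordinates is odd. It cannot be five, since $g$ changes an even number of signs. The remaining values, three and one, are the two types. Moreover, the difference of two such vectors has an even number of odd coordinates, which rules out a second summand $\bbZ/4\bbZ$. In Section~\ref{sec_res}, the same observation yields the restriction theorem \cite[Theorem~4.3]{JS2}.

\subsubsection*{Relation to earlier work}\leavevmode

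\noindent
The statements, the notion of a split orbit, and the two vectors $y_\tI$ and $y_\tII$ below are taken from~\cite{JS2}, but no result of that article is used in the proofs. Its methods for evaluating Brauer classes are not discussed here. Descriptions of $2$-torsion by sums over orbits also appear for proper quartic del Pezzo surfaces and for conic bundles, see for instance \cite{VAV} and~\cite{Ya}. Representing cocycles by rational vectors is the usual dimension shift. Finally, reading off the stabiliser of a point of a torus from its coordinates is familiar from the study of centralisers of semisimple elements in adjoint groups, as is the character $\chi$ used below, cf.~\cite{Bo,CS}. What we add is Lemma~\ref{parity} and the deduction of the classification from it.

\begin{conv}
The characteristic of $k$ is different from~$2$. For an abelian group $H$, we write $H_2$ for the kernel of multiplication by~$2$.
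\end{conv}

\section{The Picard lattice and the Weyl group}

\begin{nota}
Let $e_1,\ldots,e_5$ be the standard basis of $P := \bbZ^5 \subset V := \bbQ^5$. For $A \subseteq \{1,\ldots,5\}$, we denote the complement by $A^c$ and put $e_A := \sum_{i\in A} e_i$. Furthermore,
$$\textstyle h := (\frac12,\frac12,\frac12,\frac12,\frac12) \qquad\text{and}\qquad \frakP := P \cup (h+P)\,.$$
Thus $\frakP$ is the lattice dual to $D_5 = \{y \in P \mid y_1+\cdots+y_5 \text{ even}\}$. The group $W$ consists of the linear maps
$$g\colon e_i \mapsto \varepsilon_i e_{p(g)(i)}\,, \qquad p(g) \in S_5\,,\quad \varepsilon_i = \pm1\,,\quad \varepsilon_1\cdots\varepsilon_5 = 1\,.$$
It preserves $P$ and fixes $h$ modulo~$P$.
\end{nota}

The following known fact (cf.\ \cite[\S\S3--4]{JS1} and \cite[\S2.1]{BL}) serves only to translate our results into geometry.

\begin{fac}
For an open del Pezzo surface $U$ of degree four over $k$, one has $\Pic U_{k^\sep} \cong \frakP$, and the image $G$ of\/ $\Gal(k^\sep/k)$ in the automorphism group of\/ $\frakP$ lies in~$W$. There is an injection
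$$\Br_1(U)/\im \Br(k) \hookrightarrow H^1(G,\frakP)\,,$$
which is bijective when $k$ is a number field.
\end{fac}

\begin{proof}
The surface $X_{k^\sep}$ is a blow-up of $\mathbf{P}^2$ in five points \cite[Theorem~1.6]{Va}. Its Picard lattice $\Lambda$ is unimodular and the canonical class $K$ is primitive. Up to sign, $K^\perp$ is isometric to $D_5$, and the isometries of $\Lambda$ fixing $K$ form the group~$W$ \cite[Theorem~23.9 and \S25]{Ma}. As the boundary is irreducible of class $-K$, the intersection pairing gives
$$\Pic U_{k^\sep} = \Lambda/\bbZ K \cong \Hom(K^\perp,\bbZ) \cong \frakP\,.$$
This group is torsion-free, so inflation identifies $H^1(G,\frakP)$ with $H^1(k,\Pic U_{k^\sep})$. The units on $U_{k^\sep}$ are constant, because $K$ has infinite order. Hence the Hochschild--Serre spectral sequence provides the injection, with cokernel contained in $H^3(k,\mathbb{G}_m)$. For a number field, the last group is zero \cite[\S11.4]{Ta}.
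\end{proof}

\section{The algebraic Brauer classes}

\subsubsection*{Classes as vectors}\leavevmode

\noindent
Fix any subgroup $G \subseteq W$ and put $S := p(G) \subseteq S_5$. If $x \in V$ is $G$-invariant modulo $\frakP$, then $g \mapsto gx-x$ is a cocycle, whose class we denote by $[x] \in H^1(G,\frakP)$. Every cocycle $c$ arises in this way, namely from $x = -\frac1{\#G}\sum_{g} c(g)$. By the definition of a coboundary,
\begin{equation}
\label{zero}
[x] = 0 \quad\Longleftrightarrow\quad x \in \frakP + V^G .
\end{equation}
For $\alpha = [x]$, define $\chi_\alpha\colon G \to \bbZ/2\bbZ$ by
\begin{equation}
\label{chi}
gx \equiv x + \chi_\alpha(g)\,h \pmod P\,.
\end{equation}
Since $G$ acts trivially on $\frakP/P$, this is a homomorphism that does not depend on the choice of~$x$. It is additive in~$\alpha$.

\begin{defi}
\begin{enumerate}
\item[i)]
An $S$-orbit $O \subseteq \{1,\ldots,5\}$ is {\em non-split\/} if $-e_i \in Ge_i$ for one, and hence for every, $i \in O$. Otherwise, it is {\em split}. In the split case, the elements of $Ge_i$ add up to an invariant vector $n_O = \sum_{j \in O} \pm e_j$, which depends on $i \in O$ only up to sign. We let $r$ be the number of non-split orbits.
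\item[ii)]
For a union $A$ of $S$-orbits, the vector $\frac12 e_A$ is $G$-invariant modulo~$P$. We put $\beta_A := [\frac12 e_A] \in H^1(G,\frakP)_2$.
\end{enumerate}
\end{defi}

\begin{lem}
\label{orbits}
\begin{enumerate}
\item[a)]
A vector $v \in V$ that is $G$-invariant modulo $P$ lies in $\frac12 e_A + P + V^G$, for some union $A$ of $S$-orbits.
\item[b)]
The class $\beta_A$ vanishes if and only if $A$ or $A^c$ is a union of split orbits.
\end{enumerate}
\end{lem}

\begin{proof}
a) Consider the component of $v$ supported on an orbit $O$ and choose $i \in O$. If $ge_i = \pm e_j$, then $v_j \equiv \pm v_i \pmod\bbZ$, with the same sign. For $O$ split, the component is therefore congruent to $v_i n_O \in V^G$ modulo~$P$. For $O$ non-split, we get $2v_i \in \bbZ$, and the component is congruent to $0$ or to~$\frac12 e_O$.\smallskip

\noindent
b) We have $\frac12 e_A + h \equiv \frac12 e_{A^c} \pmod P$. By (\ref{zero}), $\beta_A = 0$ thus means that $\frac12 e_A$ or $\frac12 e_{A^c}$ lies in $P+V^G$. Now vectors in $P+V^G$ have integral coordinates on every non-split orbit, whereas $\frac12 e_O \in P + \frac12 n_O$ for a split orbit~$O$.
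\end{proof}

\begin{theo}
\label{exp4}
Each class in $H^1(G,\frakP)$ has the form $[\frac14 y]$ with $y \in P$. In particular, $4H^1(G,\frakP) = 0$.
\end{theo}

\begin{proof}
Given a class $[x]$, the vector $2x$ is invariant modulo~$P$. Lemma~\ref{orbits}.a) shows that $x \in \frac14 P + V^G$, and the summand from $V^G$ may be dropped.
\end{proof}

For $\alpha = [\frac14 y]$, congruence (\ref{chi}) becomes
\begin{equation}
\label{main}
gy \equiv y + \chi_\alpha(g)\,(2,2,2,2,2) \pmod{4P}\,.
\end{equation}

\begin{lem}[Parity]
\label{parity}
Let $\alpha = [\frac14 y]$ with $y \in P$, and suppose that $\chi_\alpha \neq 0$. Then $\alpha$ is of order four. The vector $y$ has either one or three odd coordinates, and the residues $0$ and $2$ modulo $4$ occur equally often among the others.
\end{lem}

\begin{proof}
By (\ref{main}), the set $C := \{i \mid y_i \text{ odd}\}$ is a union of $S$-orbits. Choose $g \in G$ with $\chi_\alpha(g) = 1$, and write $ge_i = \varepsilon_i e_{\pi(i)}$. Then
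$$\varepsilon_i y_i \equiv y_{\pi(i)} + 2 \pmod 4$$
for all~$i$. Even residues modulo $4$ are insensitive to signs. Hence $\pi$ interchanges the indices with $y_i \equiv 0$ and those with $y_i \equiv 2$. These are therefore equal in number, and $\#C$ is odd.

For $i \in C$, the congruence says that $\varepsilon_i y_i \equiv -y_{\pi(i)} \pmod 4$. We multiply over $i \in C$ and cancel the odd number $\prod_{i \in C} y_i$. As $\#C$ is odd and $\varepsilon_1\cdots\varepsilon_5 = 1$, we find
$$\prod_{i \in C} \varepsilon_i = \prod_{i \in C^c} \varepsilon_i = -1\,.$$
In particular, $C^c$ is not empty, so $\#C$ is $1$ or~$3$. On the other hand, for a split orbit $O$, multiplying the nonzero coordinates on both sides of $gn_O = n_O$ gives $\prod_{i \in O}\varepsilon_i = 1$. Thus neither $C$ nor $C^c$ is a union of split orbits. By Lemma~\ref{orbits}.b), $2\alpha = [\frac12 y] = \beta_C \neq 0$.
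\end{proof}

\subsubsection*{$2$-torsion}\leavevmode

\noindent
A nonzero class $\beta_O$ is called a {\em $2$-torsion class of type~I\/} if $O$ is an orbit of length one, and {\em of type~II\/} if $O$ is an orbit of length two. It is the restriction of the class given by the same vector $\frac12 e_O$ for the stabiliser of $O$ in $W$, a subgroup of index $5$ or $10$, respectively.

\begin{theo}[The $2$-torsion classes]
\label{two}
\begin{enumerate}
\item[a)]
A class $\alpha$ satisfies $2\alpha = 0$ if and only if $\chi_\alpha = 0$.
\item[b)]
As an $\bbF_2$-vector space, $H^1(G,\frakP)_2$ is presented by the generators $\beta_O$, for $O$ running through the $S$-orbits, and the relations
$$\textstyle \sum_O \beta_O = 0\,, \qquad \beta_O = 0 \;\text{ for $O$ split}\,.$$
Its dimension is $\max(r-1,0)$.
\item[c)]
The classes of types I and II generate $H^1(G,\frakP)_2$.
\end{enumerate}
\end{theo}

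\begin{proof}
If $\chi_\alpha \neq 0$, then $2\alpha \neq 0$ by Lemma~\ref{parity}. If $\chi_\alpha = 0$, then $\alpha = \beta_A$ for some $A$, by (\ref{chi}) and Lemma~\ref{orbits}.a). This proves a) and shows that the $\beta_O$ are generators. The relations are given by Lemma~\ref{orbits}.b). Finally, $\beta_A = \beta_{A^c}$, and one of the sets $A$ and $A^c$ has at most two elements, whence~c).
\end{proof}

\subsubsection*{$4$-torsion}\leavevmode

\noindent
Let $G_\tI$ and $G_\tII$ be the stabilisers in $W$ of the residue classes modulo $4\frakP$ of
$$y_\tI := (1,1,1,2,0) \qquad\text{and}\qquad y_\tII := (1,2,0,2,0)\,.$$
They carry the classes $\alpha_\tI := [\frac14 y_\tI]$ and $\alpha_\tII := [\frac14 y_\tII]$, with characters $\chi_\tI$ and~$\chi_\tII$. The next lemma identifies them with the groups described in \cite[3.21 and~3.24]{JS2}.

\begin{lem}
\label{stab}
\begin{enumerate}
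\item[a)]
One has $G_\tI = S_3 \times \langle\tau\rangle \cong S_3 \times \bbZ/4\bbZ$. Here, $S_3$ permutes $e_1,e_2,e_3$, while $\tau$ negates these three vectors and sends $e_4 \mapsto e_5 \mapsto -e_4$. Moreover, $\chi_\tI(\sigma\tau^m) = (m \bmod 2)$ for $\sigma \in S_3$.
\item[b)]
The group $G_\tII$ has order $64$. It consists of the $g \in W$ that fix $e_1$ and preserve each of the blocks $\{2,4\}$ and $\{3,5\}$, together with those that negate $e_1$ and interchange the blocks. The character $\chi_\tII$ is $0$ on the former and $1$ on the latter.
\end{enumerate}
\end{lem}

\begin{proof}
a) The condition $gy_\tI \equiv y_\tI \pmod{4P}$ says that $g$ permutes $e_1,e_2,e_3$ and sends $e_4 \mapsto \pm e_4$ and $e_5 \mapsto \pm e_5$. The two signs agree, as $g \in W$. So $\ker\chi_\tI = S_3 \times \langle\tau^2\rangle$. The other coset contains $\tau$, since $\tau y_\tI = (-1,-1,-1,0,2)$.\smallskip

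\noindent
b) The two kinds of elements are those for which $gy_\tII$ is congruent modulo $4P$ to $(1,2,0,2,0)$ and to $(-1,0,2,0,2)$, respectively. There are eight choices for $p(g)$, and for each of them eight choices for the signs.
\end{proof}

\begin{defi}
The group $G$ is {\em of type~I\/} if, after conjugation in $W$, it lies in $G_\tI$ but not in $\ker\chi_\tI$. The restriction of $\alpha_\tI$ to $G$ is then called a {\em $4$-torsion class of type~I}. Groups and classes {\em of type~II\/} are defined likewise, using $G_\tII$, $\chi_\tII$, and~$\alpha_\tII$.
\end{defi}

In other words, $G \subseteq G_\tI$ has to surject onto $\langle\tau\rangle$, and $G \subseteq G_\tII$ has to contain an element negating~$e_1$. Geometrically, conjugation in $W$ just relabels the ten pencils of conics on $X_{k^\sep}$, whose classes are the vectors~$\pm e_i$.

\begin{theo}[The $4$-torsion classes]
\label{four}
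\begin{enumerate}
\item[a)]
The elements of order four in $H^1(G,\frakP)$ are exactly the $4$-torsion classes of types I and~II. In particular, they exist if and only if $G$ is of type I or~II.
\item[b)]
In this case, $H^1(G,\frakP)_2$ has index two in $H^1(G,\frakP)$, and
$$H^1(G,\frakP) \cong \bbZ/4\bbZ \oplus (\bbZ/2\bbZ)^{e}\,, \qquad e = r-2\,.$$
One has $e \leq 2$ for type~I and $e \leq 1$ for type~II.
\item[c)]
Up to conjugacy, $\langle(23)\tau\rangle$ is the only group that is of both types. It is also the only group of type~II that has order four.
\end{enumerate}
\end{theo}

\begin{proof}
a) A class of either type has nonzero character, and hence order four. Conversely, let $\alpha = [\frac14 y]$, with $y \in P$, be of order four. Then $\chi_\alpha \neq 0$ by Theorem~\ref{two}.a). According to Lemma~\ref{parity}, some signed permutation $w$ carries $y$ to $y_\tI$ or $y_\tII$ modulo~$4P$. We may take $w \in W$, as the sign of an even coordinate is at our disposal. After conjugation by $w$, the group $G$ lies in $G_\tI$ or $G_\tII$, and $\alpha$ is the restriction of $\alpha_\tI$ or $\alpha_\tII$, with nonzero character.\smallskip

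\noindent
b) If $[\frac14 y]$ and $[\frac14 y']$ are of order four, with $y,y' \in P$, then $y$ and $y'$ each have an odd number of odd coordinates. So $y-y'$ has an even number of them. By Lemma~\ref{parity}, the class $[\frac14(y-y')]$ has trivial character, and it is thus killed by~$2$. This gives the index, and the structure follows from Theorems~\ref{exp4} and~\ref{two}.b).

For type~I, the indices $4$ and $5$ lie in the same orbit, so $r \leq 4$. For type~II, none of the indices $2,\ldots,5$ is fixed by $S$, so $r \leq 3$.\smallskip

\noindent
c) The element $(23)\tau \in G_\tI$ has order four, negates $e_1$, and interchanges $\{2,4\}$ with $\{3,5\}$. It therefore generates a group of both types.

Conversely, let $G \subseteq G_\tI$ surject onto $\langle\tau\rangle$ and be of type~II as well. By b) and Theorem~\ref{two}.a), all classes of order four have the same character~$\chi$. The elements $g \in G$ with $\chi(g) = 1$ generate $G$ and have the form $\sigma\tau^{\pm1}$. By Lemma~\ref{stab}.b), there is an index $i$ that is the only fixed point of $p(g) = \sigma\cdot(45)$, for every such~$g$. So $\sigma$ is always the transposition in $S_3$ that fixes~$i$. Conjugating by $S_3$, we arrive at $G = \langle(23)\tau\rangle$.

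Finally, let $G \subseteq G_\tII$ be of order four and let $g \in G$ negate~$e_1$. Then $g$ interchanges the blocks and $\varepsilon_2\cdots\varepsilon_5 = -1$. If $p(g)$ were a $4$-cycle, $g$ would have order eight. So $p(g)$ consists of two transpositions, on which the products of the signs are $+1$ and~$-1$. Hence a signed permutation $w$ conjugates $g$ into $(23)\tau$, and one of $\pm w$ lies in~$W$.
\end{proof}

\begin{coro}
The groups that occur as $H^1(G,\frakP)$ are precisely $(\bbZ/2\bbZ)^e$, for $0 \leq e \leq 4$, and $\bbZ/4\bbZ \oplus (\bbZ/2\bbZ)^e$, for $0 \leq e \leq 2$.
\end{coro}

\begin{proof}
By Theorems~\ref{exp4}, \ref{two}, and~\ref{four}, there are no others. The group of all even sign changes of the first $e+1$ coordinates is of neither type and yields $(\bbZ/2\bbZ)^e$. The group $S_{3-e} \times \langle\tau\rangle$ is of type~I and has $r = e+2$.
\end{proof}

\section{Restriction to subgroups}

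The restriction of $[x]$ to a subgroup is represented by the same vector~$x$. The parity argument therefore compares classes on different groups, too.

\begin{theo}
Let $G' \subseteq G \subseteq W$, and assume that $H^1(G,\frakP)$ and $H^1(G',\frakP)$ both have exponent four. Then restriction induces an isomorphism
$$H^1(G,\frakP)/H^1(G,\frakP)_2 \longrightarrow H^1(G',\frakP)/H^1(G',\frakP)_2\,.$$
\end{theo}

\begin{proof}
Both sides have order two. Choose classes $\alpha = [\frac14 y]$ on $G$ and $\alpha' = [\frac14 y']$ on $G'$ of order four, with $y,y' \in P$. Again, $y-y'$ has an even number of odd coordinates. Lemma~\ref{parity} and Theorem~\ref{two}.a), applied to $G'$, show that $\res^G_{G'}(\alpha) - \alpha'$ is killed by~$2$.
\end{proof}

\begin{rem}
On a subgroup of $\ker\chi_\tI$, the vector $e_1+e_2+e_3$ is invariant, so $\alpha_\tI$ restricts to $\beta_{\{4\}}$. Similarly, on a subgroup of $\ker\chi_\tII$, the class $\alpha_\tII$ restricts to $\beta_{\{2,4\}}$. Lemma~\ref{orbits}.b) decides whether these classes vanish, which recovers the criterion \cite[Theorem~4.4]{JS2}.
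\end{rem}

\begin{thebibliography}{VAV}

\bibitem[Bo]{Bo}
C.~Bonnaf\'e, Quasi-isolated elements in reductive groups, {\em Comm.\ Algebra\/} {\bf 33} (2005), 2315--2337.

\bibitem[BL]{BL}
M.~Bright and J.~Lyczak, A uniform bound on the Brauer groups of certain log K3 surfaces, arXiv:1705.04529.

\bibitem[CS]{CS}
M.~Cabanes and B.~Sp\"ath, On semisimple classes and component groups in type~$\mathsf{D}$, arXiv:2209.13922.

\bibitem[JS1]{JS1}
J.~Jahnel and D.~Schindler, On integral points on degree four del Pezzo surfaces, {\em Israel J.\ Math.}\ {\bf 222} (2017), 21--62.

\bibitem[JS2]{JS2}
J.~Jahnel and D.~Schindler, On the algebraic Brauer classes on open degree four del Pezzo surfaces, arXiv:1712.04745. Numbering as in the version dated January~10, 2019.

\bibitem[Ma]{Ma}
Yu.\,I.~Manin, {\em Cubic forms: algebra, geometry, arithmetic}, North-Holland, Amsterdam 1974.

\bibitem[Ta]{Ta}
J.~Tate, Global class field theory, in: {\em Algebraic number theory\/} (J.\,W.\,S.~Cassels and A.~Fr\"ohlich, eds.), Academic Press, London 1967, 162--203.

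\bibitem[Va]{Va}
A.~V\'arilly-Alvarado, Arithmetic of del Pezzo surfaces, in: {\em Birational geometry, rational curves, and arithmetic}, Springer, New York 2013, 293--319.

\bibitem[VAV]{VAV}
A.~V\'arilly-Alvarado and B.~Viray, Arithmetic of del Pezzo surfaces of degree 4 and vertical Brauer groups, {\em Adv.\ Math.}\ {\bf 255} (2014), 153--181.

\bibitem[Ya]{Ya}
K.~Yang, Potentially stably rational conic bundles over nonclosed fields, arXiv:2410.21436.

\end{thebibliography}

\end{document}
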